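\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hesso}{\mathring{\operatorname{Hess}}\,}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nA}{\norm{\Ao}_{L^2(\Sigma)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

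\begin{document}

\begin{center}
{\LARGE A short proof of the De\,Lellis--M\"uller type estimate on the Minkowski lightcone\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Wolff showed that a spacelike cross section of the Minkowski lightcone is $W^{2,2}$-close to the round cross section determined by its associated $4$-vector, if the trace-free part of its scalar second fundamental form is small in $L^2$, its spacetime mean curvature is non-negative, and its conformal factor satisfies an a-priori bound. We give a short, direct proof. It combines a linear estimate for the reciprocal of the conformal factor with an application of the intermediate value theorem. The proof also shows that the curvature assumption can be dropped, and that either one of the other two assumptions suffices.
\end{abstract}

\section{Introduction}

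By a theorem of De\,Lellis--M\"uller \cite{DM}, a closed, connected surface in $\R^3$ whose trace-free second fundamental form is small in $L^2$ is close to a round sphere, with a linear estimate. Wolff \cite{W} found a counterpart for spacelike cross sections $\Sigma$ of the future lightcone in Minkowski spacetime. Such a cross section is the graph of a positive function $\omega$ on $\Sbb^2$. Its failure to be round is measured by the trace-free part $\Ao$ of the \emph{scalar second fundamental form} $A$ introduced in \cite{W1}. The mean value $\Z$ of its position vector, called the \emph{associated $4$-vector}, selects a round cross section of reference, the graph of a function $\omega_\Z$. The main result of \cite{W}, Theorem 6.1 there, is the estimate
\begin{equation}\label{eq_main}
\norm{\omega-\omega_\Z}_{W^{2,2}(\Sbb^2)}\le C(\kappa,\Z)\,|\Sigma|\,\nA
\end{equation}
under the following three assumptions:
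\begin{enumerate}
\item[(a)] the spacetime mean curvature $\mathcal H^2$ is non-negative;
\item[(b)] $\Sigma$ is $\kappa$-bounded, that is, $(1+\kappa)^{-1}\omega_\Z\le\omega\le(1+\kappa)\omega_\Z$;
\item[(c)] $|\Sigma|\,\nA^2\le\varepsilon$ for a suitable $\varepsilon=\varepsilon(\kappa)>0$.
\end{enumerate}

The proof in \cite{W} goes through the Gauss curvature. It first bounds the deviation of the curvature from its mean, either by null mean curvature flow or by the method of De\,Lellis--Topping \cite{DT}; this uses (a). It then recovers $\ln\omega$ from the nonlinear curvature equation, following Shi--Wang--Wu \cite{SWW}. That step needs a compactness argument, regularity and classification of the limit, and a perturbation argument. Finally, the estimate is transported by an explicit M\"obius transformation. Related estimates in terms of the Gauss curvature are due to Klainerman--Szeftel \cite{KS}. Kr\"oncke--Wolff \cite{KW1} later obtained pointwise estimates, again by adapting \cite{SWW}; see also \cite{KW2}. We are not aware of an earlier proof of \eqref{eq_main} along different lines.

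Here we prove \eqref{eq_main} without using the curvature of $\Sigma$ at all. For $v=1/\omega$ one has
\[
\nA=4\,\norm{\Hesso v}_{L^2(\Sbb^2)},
\]
where $\Hesso$ is the trace-free Hessian of the \emph{round} metric. This operator is linear, and Bochner's formula shows at once that $v$ is close to a function $a+b\cdot x$. The remaining task is to control $b$ in the rest frame of $\Z$. In that frame, the intermediate value theorem gives two points, a quarter circle apart on a meridian with axis $b$, at which $v$ takes the same value (Lemma \ref{lem_quarter}). This forces $b$ to be small. We obtain a Lorentz invariant bound on the oscillation of $\omega_\Z/\omega$ that holds for every cross section (Proposition \ref{prop_osc}), and \eqref{eq_main} follows by the chain rule.

The argument uses only (b), see Theorem \ref{thm_main}. It also shows that (c), with a universal $\varepsilon$, implies (b) with $\kappa=1$. As a by-product, the curvature estimate of \cite{W} holds without (a), with a universal constant in place of the sharp one. For surfaces, this answers a question asked in \cite[Section 7]{W}.

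Several ingredients are known. The identity above appears in \cite[Remark 2.5 and proof of Corollary 5.4]{W}. The kernel of $\Hesso$ and its relation to round metrics are classical, see \cite{F} for a recent account. Bochner's formula is used to estimate a trace-free Hessian in \cite{DT,W}, and the lowest spherical harmonics are split off in \cite{SWW,W}, there from $\ln\omega$. Our contribution is to run the whole estimate on $1/\omega$ and to locate the reference surface by Lemma \ref{lem_quarter}. The proof relies only on the three textbook facts listed in Subsection \ref{subsec_setup}.

\medskip
Sections \ref{sec_prelim} and \ref{sec_Z} contain the definitions and their immediate consequences. The oscillation estimate is proved in Section \ref{sec_osc} and the main theorem in Section \ref{sec_main}. Section \ref{sec_comments} contains complements that are not needed for the proof.

\section{Preliminaries}\label{sec_prelim}

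\subsection{General setup}\label{subsec_setup}

Let $(\Sbb^2,\dd\Omega^2)$ be the unit sphere in $\R^3$. The symbols $\nabla$, $\Delta$, $\Hess$, as well as integrals and the $L^p$-norms $\norm{\cdot}_p$, refer to $\dd\Omega^2$ unless $\Sigma$ is indicated. A ring denotes the trace-free part of a symmetric $2$-tensor, which depends only on the conformal class of the metric. All functions are smooth. We write $\osc f=\max f-\min f$ and
\[
\norm{f}_{W^{2,2}}^2=\norm{f}_2^2+\norm{\nabla f}_2^2+\norm{\Hess f}_2^2 .
\]
A function $\ell(x)=a+b\cdot x$ with $a\in\R$, $b\in\R^3$ is called \emph{affine}. It satisfies $\Hess\ell=-(b\cdot x)\,\dd\Omega^2$, so $\Hesso\ell=0$. We use the following standard facts.
\begin{enumerate}
\item[(i)] The eigenvalues of $-\Delta$ are $0,2,6,12,\dots$, and the first two eigenspaces together span the affine functions.
\item[(ii)] (Bochner's formula.) $\norm{\Hess f}_2^2=\norm{\Delta f}_2^2-\norm{\nabla f}_2^2$. Consequently,
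\begin{equation}\label{eq_bochner}
\norm{f}_{W^{2,2}}^2=\norm{f}_2^2+\norm{\Delta f}_2^2,\qquad
\norm{\Hesso f}_2^2=\tfrac12\norm{\Delta f}_2^2-\norm{\nabla f}_2^2 .
\end{equation}
\item[(iii)] (Sobolev's inequality.) $\norm{f}_\infty\le C_S\norm{f}_{W^{2,2}}$ for a universal constant $C_S$.
\end{enumerate}

\subsection{Geometry of cross sections of the lightcone}

Let $\eta$ be the Minkowski metric on $\R^{1,3}$, of signature $(-+++)$, and let $\overline\nabla$ be its connection. A \emph{spacelike cross section} $\Sigma$ of the future lightcone is a smooth surface in the cone that meets each generator once and transversally. Equivalently, it is the image of
\[
X\colon\Sbb^2\to\R^{1,3},\qquad X(x)=\omega(x)\,(1,x),
\]
for a smooth function $\omega>0$. Its induced metric is $\gamma=\omega^2\dd\Omega^2$, and its \emph{area radius} $r$ is defined by $4\pi r^2=|\Sigma|=\int\omega^2$. Throughout, we set
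\[
v:=1/\omega .
\]

Let $\ul L$, $L$ be null normal fields along $\Sigma$, with $\ul L$ tangent to the generators and $\eta(\ul L,L)=2$. For tangent fields $V,W$ put
\[
\ul\chi(V,W)=\eta(\overline\nabla_V\ul L,W),\qquad
\chi(V,W)=\eta(\overline\nabla_VL,W)=-\eta(\overline\nabla_VW,L).
\]
The \emph{scalar second fundamental form} is $A=(\tr_\gamma\ul\chi)\,\chi$, and the \emph{spacetime mean curvature} is $\mathcal H^2=\tr_\gamma A$. Replacing $(\ul L,L)$ by $(f\ul L,f^{-1}L)$ does not change $A$. The next identity is known \cite[Remark 2.5]{W}, and we include a proof.

\begin{lem}\label{lem_A}
We have $\Ao=4\omega\,\Hesso v$, and hence $\nA=4\norm{\Hesso v}_2$.
\end{lem}

\begin{proof}
Choose $\ul L=X$. Then $\ul\chi=\gamma$, so $A=2\chi=-2\eta(\Hess X,L)$, with the Hessian taken componentwise. Since $\eta(X,L)=2$ and $\eta(\dd X,L)=0$, the product rule gives
\[
\eta\big(\Hess(vX),L\big)=2\Hess v-\tfrac12\,vA .
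\]
The components of $vX=(1,x)$ are affine, so the trace-free part of the left-hand side vanishes. This is the first claim. The second follows because $|\Ao|_\gamma^2=\omega^{-4}|\Ao|^2$ and the area element of $\gamma$ is $\omega^2$ times the round one.
\end{proof}

\section{The associated $4$-vector}\label{sec_Z}

Following \cite[Section 3]{W}, the \emph{associated $4$-vector} of $\Sigma$ is
\[
\Z=(Z^0,\vec Z):=\frac1{|\Sigma|}\int_\Sigma X\,\dd\mu_\gamma=\frac1{|\Sigma|}\int\omega^3\,(1,x).
\]
The triangle inequality gives $|\vec Z|<Z^0$, so $\Z$ is timelike and future-pointing. Set
\[
r_\Z:=\sqrt{-\eta(\Z,\Z)},\qquad
\omega_\Z(x):=\frac{r_\Z^2}{Z^0-\vec Z\cdot x},\qquad
q:=\frac{\omega_\Z}{\omega}=\frac{\eta(\Z,\Z)}{\eta(X,\Z)} .
\]

\begin{defi}
For $\kappa>0$, the cross section $\Sigma$ is \emph{$\kappa$-bounded} if $(1+\kappa)^{-1}\le q\le1+\kappa$. It is \emph{balanced} if $\vec Z=0$, that is, if $\int\omega^3x=0$.
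\end{defi}

A Lorentz transformation $\Lambda\in\operatorname{SO}^+(1,3)$ is a linear isometry that permutes the generators of the cone. It therefore maps $\Sigma$ to a cross section, preserves $\gamma$ and $A$, and satisfies $\Z(\Lambda\Sigma)=\Lambda\Z(\Sigma)$ by linearity of the integral (compare \cite{CCS} and \cite[Proposition 3.4]{W}). Hence the numbers
\begin{equation}\label{eq_invariants}
r,\qquad r_\Z,\qquad \nA,\qquad \min q,\qquad \max q
\end{equation}
are Lorentz invariant. Since some $\Lambda$ maps $\Z$ to $(r_\Z,0)$, \emph{it suffices to prove any relation between these numbers for balanced cross sections.}

If $\Sigma$ is balanced, then $q=r_\Z/\omega$, and both $r_\Z=\int\omega^3/\int\omega^2$ and $r=(\frac1{4\pi}\int\omega^2)^{1/2}$ lie between $\min\omega$ and $\max\omega$. Thus every cross section satisfies
\begin{equation}\label{eq_range}
\min q\le1\le\max q,\qquad \min q\le\frac{r_\Z}{r}\le\max q .
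\end{equation}

\section{A scaling invariant oscillation estimate}\label{sec_osc}

The following estimate requires no assumption on the cross section.

\begin{prop}\label{prop_osc}
There is a universal constant $C_1$ such that every spacelike cross section satisfies
\[
\norm{q-1}_\infty\le\osc q\le C_1\,r_\Z\,\nA .
\]
\end{prop}

We need two lemmas. The first is a standard linear estimate.

\begin{lem}\label{lem_linear}
Write a function $f$ on $\Sbb^2$ as $f=\ell+h$, where $\ell$ is the $L^2$-orthogonal projection of $f$ to the affine functions. Then
\[
\norm{h}_{W^{2,2}}\le2\norm{\Hesso f}_2,\qquad
\norm{f}_{W^{2,2}}\le3\norm{f}_2+2\norm{\Hesso f}_2 .
\]
\end{lem}

\begin{proof}
Only eigenvalues $\ge6$ occur in $h$, so $\norm{\nabla h}_2^2\le\frac16\norm{\Delta h}_2^2$ and $\norm{h}_2^2\le\frac1{36}\norm{\Delta h}_2^2$. By \eqref{eq_bochner},
\[
\norm{\Hesso f}_2^2=\norm{\Hesso h}_2^2\ge\tfrac13\norm{\Delta h}_2^2\ge\tfrac14\norm{h}_{W^{2,2}}^2 .
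\]
The second claim follows since $\norm{\ell}_{W^{2,2}}^2=\norm{\ell}_2^2+\norm{\Delta\ell}_2^2\le5\norm{\ell}_2^2\le5\norm{f}_2^2$.
\end{proof}

The second lemma lets us use the balancing condition without linearizing it.

\begin{lem}\label{lem_quarter}
Let $\Sigma$ be balanced and let $e\in\R^3$ be a unit vector. Then there are $x,y\in\Sbb^2$ with $\omega(x)=\omega(y)$ and $e\cdot(x-y)\ge1$.
\end{lem}

\begin{proof}
Take polar coordinates $(\vartheta,\varphi)$ with $e\cdot x=\cos\vartheta$. The function $\cos\vartheta\sin\vartheta$ turns into its negative under $\vartheta\mapsto\vartheta+\frac\pi2$. Hence the condition $\int\omega^3\,(e\cdot x)=0$ reads
\[
\int_0^{2\pi}\!\!\int_0^{\pi/2}\Big[\omega^3(\vartheta,\varphi)-\omega^3(\vartheta+\tfrac\pi2,\varphi)\Big]\cos\vartheta\sin\vartheta\,\dd\vartheta\,\dd\varphi=0 .
\]
By the intermediate value theorem, the bracket vanishes at some $(\vartheta,\varphi)$ with $0<\vartheta<\frac\pi2$. The points $x$ and $y$ with coordinates $(\vartheta,\varphi)$ and $(\vartheta+\frac\pi2,\varphi)$ satisfy $e\cdot(x-y)=\cos\vartheta+\sin\vartheta\ge1$.
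\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_osc}]
The first inequality follows from \eqref{eq_range}. The second is a relation between the numbers \eqref{eq_invariants}, so we may assume that $\Sigma$ is balanced. Then $q=r_\Z v$. By Lemmas \ref{lem_A} and \ref{lem_linear} and Sobolev's inequality,
\[
v=a+b\cdot x+h,\qquad \norm{h}_\infty\le\tfrac12C_S\nA .
\]
If $b\ne0$, apply Lemma \ref{lem_quarter} with $e=b/|b|$. Since $v(x)=v(y)$, we get
\[
|b|\le b\cdot(x-y)=h(y)-h(x)\le2\norm{h}_\infty .
\]
Therefore $\osc v\le2|b|+2\norm{h}_\infty\le6\norm{h}_\infty$, which proves the claim with $C_1=3C_S$.
\end{proof}

\section{The De\,Lellis--M\"uller type estimate}\label{sec_main}

We can now prove the main theorem. Taking $\Gamma=Z^0/r_\Z$ gives \eqref{eq_main} under assumption (b) alone, and in particular \cite[Theorem 6.1]{W}.

\begin{thm}\label{thm_main}
Let $\kappa>0$ and $\Gamma\ge1$. Let $\Sigma$ be a $\kappa$-bounded spacelike cross section of the future lightcone whose associated $4$-vector satisfies $Z^0\le\Gamma r_\Z$. Then
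\[
\norm{\omega-\omega_\Z}_{W^{2,2}}\le C\,|\Sigma|\,\nA ,
\]
where $C$ depends only on $\kappa$ and $\Gamma$.
\end{thm}

\begin{proof}
Under $\omega\mapsto\lambda\omega$, the quantities $\Z$ and $\omega_\Z$ are multiplied by $\lambda$, the area by $\lambda^2$, and $\nA$ by $\lambda^{-1}$. We may therefore assume $r_\Z=1$. Then $r\ge(1+\kappa)^{-1}$ by \eqref{eq_range}, so it suffices to bound the left-hand side by $C\nA$. Here and below, $C$ denotes constants depending only on $\kappa$ and $\Gamma$.

The function $v_\Z:=1/\omega_\Z=Z^0-\vec Z\cdot x$ is affine, and its first two derivatives are bounded by $C$. Since $(Z^0-|\vec Z|)(Z^0+|\vec Z|)=1$, both $v_\Z$ and $\omega_\Z$ are at most $2\Gamma$. Put
\[
w:=v-v_\Z=(q-1)\,v_\Z .
\]
Proposition \ref{prop_osc} gives $\norm{w}_\infty\le C\nA$, and Lemma \ref{lem_A} gives $\norm{\Hesso w}_2=\frac14\nA$. By Lemma \ref{lem_linear},
\begin{equation}\label{eq_w}
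\norm{w}_{W^{2,2}}\le C\nA .
\end{equation}

It remains to take reciprocals. By $\kappa$-boundedness, $\omega\le C$ and $|w|\le C$. The difference $u:=\omega-\omega_\Z$ equals $-\omega\,\omega_\Z\,w$, so $|\omega^k-\omega_\Z^k|\le C|w|$ for $k=1,2,3$. Insert $v=v_\Z+w$ into
\[
\dd\omega=-\omega^2\,\dd v,\qquad \Hess\omega=-\omega^2\Hess v+2\omega^3\,\dd v\otimes\dd v,
\]
and subtract the same formulas for $\omega_\Z$ and $v_\Z$. This yields
\begin{equation}\label{eq_chain}
|u|+|\nabla u|+|\Hess u|\le C\big(|w|+|\nabla w|+|\Hess w|+|\nabla w|^2\big).
\end{equation}
For the last term we use the integration by parts behind the Gagliardo--Nirenberg inequality. Every function $f$ satisfies
\begin{equation}\label{eq_div}
\big|\dive(|\nabla f|^2\nabla f)\big|\le4\,|\nabla f|^2\,|\Hess f| ,
\end{equation}
and so
\[
\norm{\nabla w}_4^4=-\int w\,\dive(|\nabla w|^2\nabla w)\le4\,\norm{w}_\infty\norm{\nabla w}_4^2\,\norm{\Hess w}_2 .
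\]
Hence $\norm{\nabla w}_4^2\le C\norm{\Hess w}_2$. Taking $L^2$-norms in \eqref{eq_chain} gives $\norm{u}_{W^{2,2}}\le C\norm{w}_{W^{2,2}}$, and \eqref{eq_w} completes the proof.
\end{proof}

Alternatively, one can keep the smallness assumption and drop the a-priori bound.

\begin{cor}\label{cor_small}
Every spacelike cross section with $|\Sigma|\,\nA^2\le\pi/C_1^2$ is $1$-bounded. In particular, it satisfies \eqref{eq_main} with a constant depending only on $Z^0/r_\Z$.
\end{cor}

\begin{proof}
The assumption says that $C_1r\nA\le\frac12$. By Proposition \ref{prop_osc} and \eqref{eq_range},
\[
\max q-\min q\le\frac{r_\Z}{2r}\le\frac12\max q .
\]
Thus $\max q\le2\min q$. As $\min q\le1\le\max q$, it follows that $\frac12\le q\le2$.
\end{proof}

\begin{rem}
The compactness result \cite[Theorem 6.3]{W} also holds without (a) and (b). Let $\Sigma_k$ be cross sections with $Z_k^0/r_{\Z_k}$ bounded and $|\Sigma_k|\,\norm{\Ao_k}^2_{L^2(\Sigma_k)}\to0$. They are $1$-bounded for large $k$. Hence $r_{\Z_k}/r_k\to1$ by Proposition \ref{prop_osc} and \eqref{eq_range}, and $(\omega_k-\omega_{\Z_k})/r_k\to0$ in $W^{2,2}$ by Theorem \ref{thm_main}. Along a subsequence, $\Z_k/r_{\Z_k}$ converges to a future-pointing unit timelike vector $z$, and then $\omega_k/r_k\to\omega_z$ in $W^{2,2}$.
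\end{rem}

\section{Comments}\label{sec_comments}

Assumptions (b) and (c) cannot both be dropped along with (a). Consider $v=s+\sin^2\vartheta$ with $0<s\le\frac12$. These cross sections are balanced by antipodal symmetry, so $\omega_\Z$ is constant. By Lemma \ref{lem_A}, $\nA$ does not depend on $s$, and
\[
|\Sigma|=4\pi\int_0^1\frac{\dd t}{(s+1-t^2)^2}\le4\pi\int_0^1\frac{\dd t}{(s+1-t)^2}\le\frac{4\pi}{s}.
\]
The cap $D=\{\sin^2\vartheta\le s,\ \vartheta<\frac\pi2\}$ has area at most $2\pi s$, and the divergence theorem gives $|\int_D\Delta\omega|=\pi\sqrt{1-s}/s$. By the Cauchy--Schwarz inequality,
\[
\norm{\omega-\omega_\Z}_{W^{2,2}}\ge\norm{\Delta\omega}_2\ge\tfrac12\sqrt\pi\,s^{-3/2}.
\]
So the quotient of $\norm{\omega-\omega_\Z}_{W^{2,2}}$ by $|\Sigma|\,\nA$ is unbounded as $s\to0$. It is unchanged if we rescale each surface to have $\Z=(1,0)$.

\medskip
The first step of the proof in \cite{W} is inequality \eqref{eq_schur} below, obtained there for $\mathcal H^2\ge0$ with the optimal constant $C=2$. Wolff asks in \cite[Section 7]{W} whether an estimate of this form holds for all cross sections. For surfaces, this follows from Proposition \ref{prop_osc}. Our argument does not recover the optimal constant in the case $\mathcal H^2\ge0$.

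\begin{prop}
There is a universal constant $C$ such that every spacelike cross section satisfies
\begin{equation}\label{eq_schur}
\int_\Sigma\Big|A-\frac12\Big(\fint_\Sigma\mathcal H^2\Big)\gamma\Big|_\gamma^2\,\dd\mu_\gamma\le C\,\nA^2 .
\end{equation}
\end{prop}

\begin{proof}
Both sides are Lorentz invariant, so let $\Sigma$ be balanced. The Gauss equation on the lightcone reads $\mathcal H^2=4\mathcal K$, see \cite[Section 3]{W1}, where $\mathcal K=v^2+v\Delta v-|\nabla v|^2$ is the Gauss curvature of $\gamma=v^{-2}\dd\Omega^2$. If $\overline{\mathcal K}$ is its mean over $\Sigma$, the integrand in \eqref{eq_schur} equals $|\Ao|_\gamma^2+8(\mathcal K-\overline{\mathcal K})^2$. Let $m=\min v$. The mean is the best constant approximation in $L^2(\Sigma)$, so
\[
\norm{\mathcal K-\overline{\mathcal K}}_{L^2(\Sigma)}\le\norm{\mathcal K-m^2}_{L^2(\Sigma)}
=\Big\lVert\frac{v^2-m^2}{v}+\Delta v-\frac{|\nabla v|^2}{v}\Big\rVert_2 .
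\]
The first term lies between $0$ and $2(v-m)$. For the third we use a well-known inequality, cf.\ \cite{LV}: by \eqref{eq_div},
\[
\int\frac{|\nabla v|^4}{v^2}=\int\frac1v\,\dive(|\nabla v|^2\nabla v)\le4\,\Big\lVert\frac{|\nabla v|^2}{v}\Big\rVert_2\norm{\Hess v}_2 ,
\]
so its $L^2$-norm is at most $4\norm{\Hess v}_2$. Together with Lemmas \ref{lem_A} and \ref{lem_linear}, this gives
\[
\norm{\mathcal K-\overline{\mathcal K}}_{L^2(\Sigma)}\le7\,\norm{v-m}_{W^{2,2}}\le C\big(\osc v+\nA\big).
\]
Since $\Sigma$ is balanced, $\osc v\le C_1\nA$ by Proposition \ref{prop_osc}.
\end{proof}

\end{document}
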